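\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Contraction ratios of spectral measures]
{An elementary proof that self-similar spectral measures have
integer reciprocal contraction ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_{\rho,D}$ be the equal-weight self-similar measure with ratio
$0<\rho<1$ and a finite set $D$ of at least two integer digits. Lu
recently showed that $\mu_{\rho,D}$ can be spectral only when
$\rho^{-1}$ is an integer. We give a short, self-contained proof. All
irrational ratios are excluded by one counting argument, based on
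Bessel's inequality and on the fact that two arithmetic progressions
with incommensurable steps share at most one point. Neither
transcendence theory nor Ramsey's theorem is needed.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sect1}
\subsection{Spectral sets and spectral measures}
Write $e_\lambda(x)=e^{2\pi\mathrm{i}\lambda x}$, and let $\mu$ be a
Borel probability measure on $\mathbb R$ with compact support. A
countable set $\Lambda\subset\mathbb R$ is \emph{orthogonal} for $\mu$
if the functions $e_\lambda$, $\lambda\in\Lambda$, are orthonormal in
$L^2(\mu)$. If they are also complete, then $\Lambda$ is a
\emph{spectrum} and $\mu$ is \emph{spectral}.

Fuglede \cite{F74} studied the analogous notion for Lebesgue measure on
a subset of $\mathbb R^d$, and conjectured that it is equivalent to
tiling by translations. This fails in general, as Tao \cite{T04} first
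showed, although it holds for convex bodies \cite{LM22}. The first
singular continuous spectral measures were found by Jorgensen and
Pedersen \cite{JP98}. Their construction was extended by \L aba and
Wang \cite{LW02} and by Dutkay, Haussermann, and Lai \cite{DHL19}. On
the line, all these examples are self-similar, and the reciprocal of
the contraction ratio is an integer.

\subsection{The contraction ratio in the \L aba--Wang conjecture}
\L aba and Wang asked whether this feature is necessary. The first
clause of their conjecture is as follows.

\begin{conj}[{\cite[Conjecture~3.1]{LW02}}]\label{conj}
If a self-similar measure generated by at least two distinct maps
$x\mapsto\rho(x+d)$, with a common ratio $0<\rho<1$ and positive
weights, is spectral, then $\rho^{-1}$ is an integer.
\end{conj}

The other clauses concern the weights and the digits, and Deng and Chen
\cite{DC21} proved that the weights must be equal. We consider equal
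weights and a set $D\subset\mathbb Z$ of $N\geq2$ digits. The measure
in question is then the unique probability measure \cite{H81} with
\[
 \mu_{\rho,D}(\cdot)=\frac1N\sum_{d\in D}
 \mu_{\rho,D}\bigl(\rho^{-1}(\cdot)-d\bigr).
\]

Building on work of Hu and Lau \cite{HL08}, Dai \cite{D12} settled the
case $N=2$. Dai, He, and Lau \cite{DHL14} treated consecutive digits.
An and Wang \cite{AW21} treated all digit sets for which the real zeros
of $\sum_{d\in D}e^{-2\pi\mathrm{i}d\xi}$ lie in a lattice. Lu
\cite{Lu26} then removed the lattice hypothesis for integer digits.

\subsection{Main result and outline of the proof}
We give a new proof of Lu's main theorem.

\begin{thm}[{\cite[Theorem~1.1]{Lu26}}]\label{main}
Suppose that $0<\rho<1$, that $D\subset\mathbb Z$ satisfies
$2\leq\#D<\infty$, and that $\mu_{\rho,D}$ is spectral. Then
$\rho^{-1}\in\mathbb N$.
\end{thm}

Most of the work in \cite{Lu26} concerns irrational $\rho$. It is first
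shown that an infinite orthogonal set can exist only if some power of
$\rho$ is rational \cite[Theorem~1.2]{Lu26}. This uses a partition into
cosets of $\mathbb Q(\rho)$, a polynomial argument for transcendental
$\rho$, the Gelfond--Schneider theorem, Ramsey's theorem, and a theorem
of Deng \cite{D14}. A further argument then excludes irrational roots
of rational numbers.

We use completeness from the start, and so we neither need nor reprove
that result on infinite orthogonal sets. Let $f$ be the density, with
respect to $\mu_{\rho,D}$, of the measure obtained by deleting the
first $2n$ digits. The expansion of $f$ along a spectrum is supported
on $O(n)$ arithmetic progressions. If $\rho$ is irrational, the
frequencies in each progression can be split greedily into $O(n)$ sets,
each of which carries an exponentially small part of $\|f\|^2$. This
contradicts Parseval's identity.

This count is the main new step, and three earlier ideas are related to
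it. Testing Parseval's identity near an endpoint of the support comes
from \cite[Section~4.1]{Lu26}, and Lemma~\ref{endpoint} is a variant of
inequality (4.3) there. Densities of convolution factors are used as
test functions by Liu and Zhou \cite{LZ26}. Incommensurability of the
scales is used to count frequencies, for consecutive digits, in
\cite[Section~3]{DHL14}.

For rational $\rho$ we keep the scheme of \cite{D12,DHL14}, which is
also followed in \cite{AW21,Lu26}: orthogonal sets are too sparse to be
complete, given the decay of the Fourier transform. We obtain the
sparseness without the coset partition, by treating rational and
irrational zeros together. The decay and the failure of completeness
are proved directly.

Section~\ref{sect2} fixes notation and proves the endpoint inequality.
Section~\ref{sect3} proves Theorem~\ref{main}. No result from the
papers cited above is used in the proof.

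\section{Preliminary lemmas}\label{sect2}
\subsection{Convolution factors and their zeros}
Put $\mu=\mu_{\rho,D}$, $N=\#D$, $b=\rho^{-1}$, and
$\mathbb N=\{1,2,\ldots\}$. A translation of $D$ translates $\mu$ and
does not affect spectrality, so we assume that $\min D=0$. Every
translate of a spectrum is again a spectrum.

Take independent random digits $X_1,X_2,\ldots$, uniform on $D$. For
$I\subset\mathbb N$, let $\mu_I$ be the law of $\sum_{k\in I}\rho^kX_k$.
Then $\mu=\mu_{\mathbb N}$. We write $\mu_{\leq n}$ and $\mu_{>n}$ when
$I=\{1,\ldots,n\}$ and $I=\{n+1,n+2,\ldots\}$, and we put
$S^c=\mathbb N\setminus S$. By independence,
\[
 \widehat\mu_I(\xi):=\int e^{-2\pi\mathrm{i}\xi x}\,d\mu_I(x)
 =\prod_{k\in I}m(\rho^k\xi),\qquad
 m(\xi)=\frac1N\sum_{d\in D}e^{-2\pi\mathrm{i}d\xi}.
\]
The function $m$ is a $1$-periodic trigonometric polynomial with
$m(0)=1$. Hence there is a finite set $Z\subset(0,1)$ such that
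\[
 \ZZ_k:=\{\xi\in\mathbb R:m(\rho^k\xi)=0\}=b^k(Z+\mathbb Z).
\]
Note that $\ZZ_k=-\ZZ_k$ and $0\notin\ZZ_k$. Since
$\sum_k|1-m(\rho^k\xi)|<\infty$, the product above vanishes only when
one of its factors does. Therefore
\begin{equation}\label{orth}
 \Gamma\text{ is orthogonal for }\mu_I
 \quad\Longleftrightarrow\quad
 (\Gamma-\Gamma)\setminus\{0\}\subset\bigcup_{k\in I}\ZZ_k.
\end{equation}

\subsection{Bessel's inequality at the endpoint}
We write $\langle\cdot,\cdot\rangle_\nu$ and $\|\cdot\|_\nu$ for the
inner product and norm of $L^2(\nu)$.

\begin{lem}\label{endpoint}
Let $S\subset\{1,\ldots,n\}$. Then $\mu\geq N^{-\#S}\mu_{S^c}$.
Moreover, if $\Gamma$ is orthogonal for $\mu_{S^c}$ and $f$ is a
bounded Borel function vanishing outside $[0,\rho^n)$, then
\[
 \sum_{\lambda\in\Gamma}|\langle f,e_\lambda\rangle_\mu|^2
 \leq N^{-\#S}\|f\|_\mu^2.
\]
\end{lem}
\begin{proof}
Put $\nu=\mu_{S^c}$ and $w=N^{-\#S}$. The event that $X_k=0$ for all
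$k\in S$ has probability $w$. Conditioned on this event, the sum
$\sum_{k\geq1}\rho^kX_k$ has law $\nu$. Outside it, the sum is at least
$\rho^n$. Thus $\mu\geq w\nu$, and the measures $\mu$ and $w\nu$ agree
on $[0,\rho^n)$. Bessel's inequality in $L^2(\nu)$ gives
\[
 \sum_{\lambda\in\Gamma}|\langle f,e_\lambda\rangle_\mu|^2
 =w^2\sum_{\lambda\in\Gamma}|\langle f,e_\lambda\rangle_\nu|^2
 \leq w^2\|f\|_\nu^2=w\|f\|_\mu^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sect3}
Let $\Lambda$ be a spectrum of $\mu$. We show first that $b$ is
rational, and then that its denominator is one.

\subsection{Excluding irrational ratios}\label{irrational}
Suppose that $b\notin\mathbb Q$. Translate $\Lambda$ so that
$0\in\Lambda$, and put $s=\#Z+1$. The support of $\mu_{>2n}$ is
$\rho^{2n}$ times that of $\mu$, so it lies in $[0,\rho^n)$ for all
large $n$. Fix such an $n$. Since $\mu_{>2n}\leq N^{2n}\mu$ by
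Lemma~\ref{endpoint}, the density
\[
 f=\frac{d\mu_{>2n}}{d\mu}
\]
exists, and we may take it to be bounded and zero outside $[0,\rho^n)$.
We have $\|f\|_\mu>0$ and
$\langle f,e_\lambda\rangle_\mu=\widehat\mu_{>2n}(\lambda)$.

By \eqref{orth}, each nonzero $\lambda\in\Lambda$ lies in some $\ZZ_j$,
and $\widehat\mu_{>2n}(\lambda)=0$ if $j>2n$. Hence every
$\lambda\in\Lambda$ with $\langle f,e_\lambda\rangle_\mu\neq0$ belongs
to one of the $2ns$ progressions
\[
 P=b^j(z+\mathbb Z),\qquad 1\leq j\leq2n,\quad z\in Z\cup\{0\}.
\]
Fix one of them, and define
\[
 S=\{1\leq k\leq n:b^{k-j}\notin\mathbb Q\},\qquad
 E=b^j\mathbb Z\cap\bigcup_{k\in S}\ZZ_k.
\]
Two consecutive powers of $b$ cannot both be rational, so
$\#S\geq\lfloor n/2\rfloor$. For $k\in S$ we have
$b^j\mathbb Z\cap b^k\mathbb Z=\{0\}$, so $b^j\mathbb Z$ meets each of
the progressions $b^k(z'+\mathbb Z)$, $z'\in Z$, at most once. Thus
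$\#E<ns$. Also $E=-E$.

Enumerate $\Lambda\cap P$ and color its points one at a time, giving
$\lambda$ a color not yet used on $\lambda+E$. Since $\#E<ns$, this can
be done with $ns$ colors. The difference of two distinct points of the
same color lies in $b^j\mathbb Z\setminus E$. It also lies in some
$\ZZ_k$, because $\Lambda$ is orthogonal for $\mu$, and then
necessarily $k\notin S$. By \eqref{orth}, each color class $\Gamma$ is
orthogonal for $\mu_{S^c}$, and Lemma~\ref{endpoint} gives
\[
 \sum_{\lambda\in\Gamma}|\langle f,e_\lambda\rangle_\mu|^2
 \leq N^{-\lfloor n/2\rfloor}\|f\|_\mu^2.
\]
Sum over the $ns$ colors and the $2ns$ progressions. By Parseval's
identity,
\[
 \|f\|_\mu^2=\sum_{\lambda\in\Lambda}|\langle f,e_\lambda\rangle_\mu|^2
 \leq2n^2s^2N^{-\lfloor n/2\rfloor}\|f\|_\mu^2.
\]
This is false for large $n$. Therefore $b$ is rational.

\subsection{Excluding rational ratios with numerator greater than one}
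Write $b=q/p$ in lowest terms, and suppose throughout this subsection
that $q>p\geq2$. The sets $\ZZ_k$ grow at the rate $b^k$. The first
lemma shows that their elements which occur in $\Lambda-\Lambda$ grow
at least at the faster rate $q^k$. It adapts the denominator bounds of
\cite[Lemma~4.1]{DHL14} and \cite[Lemma~4.1]{Lu26}, with $\mathbb Z$
replaced by a group that contains all the zeros of $m$.

\begin{lem}\label{sparse}
There is a constant $C\geq1$ such that $q^k\leq C(1+|x|)$ whenever
$k\geq1$ and $x\in(\Lambda-\Lambda)\cap\ZZ_k$.
\end{lem}
\begin{proof}
We may assume that $\Lambda$ contains $0$ and a point $\lambda_0\neq0$.
Let $G\subset\mathbb R$ be the additive group generated by
$Z\cup\{1\}$. It is finitely generated and torsion-free, so it has a
finite $\mathbb Z$-basis. Let $\|y\|$ be the maximum norm of the
coordinates of $y\in G$ in this basis. The groups
\[
 G_k=\bigcup_{i\geq0}q^kp^{-i}G
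\]
decrease with $k$, and $\ZZ_k\subset G_k$. Since $\gcd(p,q)=1$, we see
coordinate by coordinate that $G_k\cap G=q^kG$ and
$\bigcap_kG_k=\{0\}$.

Choose $h$ with $\lambda_0\notin G_h$, and put $W=\bigcup_{j<h}\ZZ_j$.
By \eqref{orth}, every element of $\Lambda-\Lambda$ outside $G_h$ lies
in $W$. This applies to $\lambda_0$. As $G_h$ is a group, it also
applies to at least one of $\lambda$ and $\lambda-\lambda_0$, for every
$\lambda\in\Lambda$. Hence $\Lambda\subset W\cup(W+W)$.

The set $p^hW$ is covered by finitely many sets $u+\mathbb Z$ with
$u\in G$, so the same is true of $p^h(\Lambda-\Lambda)$. Now let
$x\in(\Lambda-\Lambda)\cap\ZZ_k$. Then $y=p^hx$ is a nonzero element of
$G\cap G_k=q^kG$, and $y-u\in\mathbb Z$ for one of finitely many $u$.
Thus
\[
 q^k\leq\|y\|\leq\|u\|+|y-u|\,\|1\|\leq C(1+|x|).\qedhere
\]
\end{proof}

The second lemma is known. It goes back to Kershner \cite{K36} for two
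digits; see Gao and Ma \cite{GM17} for more general digits. We include
the standard nearest-integer argument.

\begin{lem}\label{decay}
There is $\gamma>0$ such that
$|\widehat\mu(\xi)|^2\leq(\log|\xi|)^{-\gamma}$ for all sufficiently
large $|\xi|$.
\end{lem}
\begin{proof}
Fix $d\in D\setminus\{0\}$. Since
$N|m(x)|\leq N-2+|1+e^{-2\pi\mathrm{i}dx}|$, there is $\theta\in(0,1)$
such that $|m(x)|\leq\theta$ whenever $\dist(dx,\mathbb Z)\geq1/(p+q)$.
Write $d|\xi|=tb^n$ with $1\leq t<b$ and $n\in\mathbb N$. Call an
integer $k\geq1$ \emph{good} if $\dist(tb^k,\mathbb Z)\geq1/(p+q)$. For
each good $k<n$, the factor $m(\rho^{n-k}\xi)$ of $\widehat\mu(\xi)$
has modulus at most $\theta$.

Suppose that none of $k,k+1,\ldots,l$ is good, and let $a_i$ be the
integer nearest to $tb^i$ for $k\leq i\leq l$. For $k\leq i<l$ we have
$|pa_{i+1}-qa_i|<1$, so $pa_{i+1}=qa_i$. Thus
$p^{l-k}a_l=q^{l-k}a_k$, and $p^{l-k}$ divides the positive integer
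$a_k$. It follows that
\[
 2^{l-k}\leq a_k\leq q^{k+1}<2^{2qk},
\]
and so $l<(2q+1)k$. With $A=2q+2$, every interval $[A^j,A^{j+1})$,
$j\geq0$, therefore contains a good integer. This gives
$|\widehat\mu(\xi)|\leq\theta^{\lfloor\log_An\rfloor}$, and the lemma
follows because $n\geq\log_b|\xi|-1$.
\end{proof}

\medskip\noindent\textbf{Completion of the proof.}
We finish with the tail estimate that underlies
\cite[Section~5]{DHL14} and \cite[Theorem~2.5(ii)]{AW21}. The set
$\Lambda$ is infinite, since the support of $\mu$ contains $\rho^kD$
for every $k\geq1$. Its points are uniformly separated, since
$\widehat\mu$ has no zeros near the origin. So $\Lambda$ is unbounded.
Both $\Lambda$ and the zero set of $\widehat\mu$ are countable, and we
may translate $\Lambda$ to make them disjoint. This does not change
$\Lambda-\Lambda$. By Parseval's identity for the constant function,
\[
 T(R):=\sum_{|\lambda|>R}|\widehat\mu(\lambda)|^2
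 =1-\sum_{|\lambda|\leq R}|\widehat\mu(\lambda)|^2,
\]
where $\lambda$ runs over $\Lambda$. Thus $T(R)>0$ for every $R$, and
$T(R)\to0$ as $R\to\infty$.

Since $b<q$, we can choose $\kappa>1$ with $b^\kappa<q$. Put
$R_j=q^{\kappa^j}$ and $c=\log_q(3C)$, with $C$ as in
Lemma~\ref{sparse}. Given a large $j$, let
$n=\lfloor\kappa^{j+1}+c\rfloor$. If two points of
$\Lambda\cap[-R_{j+1},R_{j+1}]$ differ by an element of $\ZZ_k$, then
$q^k\leq3CR_{j+1}$, that is, $k\leq n$. By \eqref{orth} this set is
orthogonal for $\mu_{\leq n}$, and Bessel's inequality gives
\begin{equation}\label{bessel}
 \sum_{|\lambda|\leq R_{j+1}}|\widehat\mu_{\leq n}(\lambda)|^2\leq1.
\end{equation}
If $|\lambda|>R_j$, then
$|\rho^n\lambda|\geq b^{-c}(q/b^\kappa)^{\kappa^j}$. By
Lemma~\ref{decay},
\begin{equation}\label{small}
 |\widehat\mu(\rho^n\lambda)|^2\leq\varepsilon_j:=C'\kappa^{-\gamma j}
 \qquad(|\lambda|>R_j),
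\end{equation}
with $C'$ independent of $j$. Now
$\widehat\mu(\lambda)=\widehat\mu_{\leq n}(\lambda)\,
\widehat\mu(\rho^n\lambda)$, and in particular
$|\widehat\mu|\leq|\widehat\mu_{\leq n}|$. Using \eqref{small} and then
\eqref{bessel}, we obtain
\begin{align*}
 T(R_j)-T(R_{j+1})
 &\leq\varepsilon_j\sum_{R_j<|\lambda|\leq R_{j+1}}
      |\widehat\mu_{\leq n}(\lambda)|^2\\
 &\leq\varepsilon_j\Bigl(1-\sum_{|\lambda|\leq R_j}
      |\widehat\mu_{\leq n}(\lambda)|^2\Bigr)
 \leq\varepsilon_jT(R_j).
\end{align*}
Since $\sum_j\varepsilon_j<\infty$, it follows for large $J$ that
\[
 \lim_{j\to\infty}T(R_j)\geq T(R_J)\prod_{j\geq J}(1-\varepsilon_j)>0.
\]
This contradicts $T(R)\to0$. Hence $p=1$ and $\rho^{-1}=q$ is an
integer, which proves Theorem~\ref{main}.\hfill$\square$

\end{document}
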